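\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\sg}[1]{\|#1\|_{\psi_2}}
\newcommand{\lt}[1]{\|#1\|_{L^2}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
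\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal concentration for exponential random graphs]{Exponential random graphs at all temperatures: optimal concentration of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganguly and Nam proved Gaussian concentration for $\bv$-Lipschitz functions of a sub-critical ferromagnetic exponential random graph, with variance proxy $\|\bv\|_1\|\bv\|_\infty$. We determine all parameters, of arbitrary signs, for which their inequality holds. Whenever it holds, it holds with the optimal proxy $\|\bv\|_2^2$, and Talagrand's convex distance inequality holds too. This covers low temperature parameters at which Glauber dynamics is exponentially slow. For every ferromagnetic parameter, including critical points and points of phase coexistence, we show that the edge density is the only obstruction to such concentration. When the free energy has a unique maximizer, of order $2k$, the optimal proxy is $\|\bv\|_2^2+n^{-2k/(2k-1)}\|\bv\|_1^2$ up to constants.
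\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exponential random graph model (ERGM) is the Gibbs measure on graphs whose Hamiltonian is a linear combination of subgraph counts. It is a standard model of networks with clustering, and it is a mean-field spin system with no exact solution. Its first order behavior is governed by a variational problem of Chatterjee and Diaconis \cite{CD}, and the mixing of its Glauber dynamics was analyzed by Bhamidi, Bresler and Sly \cite{BBS}.

Fluctuations are harder to reach. A basic tool is the inequality of Ganguly and Nam \cite[Theorem 1]{GN}: if the parameters are ferromagnetic and sub-critical, and $f$ changes by at most $v_e$ when the edge $e$ is flipped, then
\begin{equation}\label{GN}
\P(|f(X)-\E f(X)|>t)\le 2\exp\Big(-\frac{ct^2}{\|\bv\|_1\|\bv\|_\infty}\Big),\qquad t\ge0.
\end{equation}
For independent edges the denominator is $\|\bv\|_2^2$, which on $n$ vertices can be smaller by a factor of order $n$. In this paper we find the exact range of validity of \eqref{GN}, prove the optimal inequality in all of that range, and identify what replaces it at the remaining ferromagnetic parameters. We first set up notation.

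\subsection{Configuration space and notation}
Let $\cG_n=\{0,1\}^{E(K_n)}$ and $M=\binom n2$. For $x\in\cG_n$, the configurations $x_{e+}$, $x_{e-}$ and $x^e$ are obtained by opening, closing and flipping $e$. Put $\partial_ef(x)=f(x_{e+})-f(x_{e-})$, $\partial_{ee'}=\partial_e\partial_{e'}$ and $\nabla f=(\partial_ef)_e$. The Euclidean norm on $\R^M$ is $|\cdot|$. The edge density is $m(x)=2n^{-2}\sum_ex_e$.

We write $f\in\Lip(\bv)$ if $|\partial_ef|\le v_e$ for all $e$. We call $f$ \emph{$\Lambda$-regular} if either $|\nabla f|\le\Lambda$ on $\cG_n$, or $f$ is the restriction of a convex $\Lambda$-Lipschitz function on $\R^M$. Every $f\in\Lip(\bv)$ is $\|\bv\|_2$-regular. A $\Lambda$-regular function has oscillation at most $n\Lambda$ (in the first case, use its multilinear extension).

Let $\sg Y=\inf\{s>0:\E e^{Y^2/s^2}\le2\}$. This norm is contracted by conditional expectations. Up to universal factors, it is the least $s$ for which $\P(|Y|>t)\le2e^{-t^2/s^2}$ for all $t$.

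A \emph{kernel} is a bounded symmetric measurable function $w$ on $[0,1]^2$, and a \emph{graphon} is a kernel with values in $[0,1]$. We write $t(F,w)$ for the homomorphism density of a graph $F$, $\|w\|_\square$ for the cut norm, and $\op w$ for the operator norm on $L^2[0,1]$; see \cite{Lo}. Put $\bar w=\int w$ and $\delta_w(y)=\int w(y,y')\,dy'$. A vector $w\in\R^M$ is identified with its step kernel, which vanishes on the $n$ diagonal squares, so that $n^2\lt w^2=2|w|^2$. Finally,
\[
U_F(w)=n^{2-|V(F)|}\sum_{\psi:V(F)\to[n]\text{ injective}}\ \prod_{bb'\in E(F)}w_{\psi(b)\psi(b')}.
\]

\subsection{The Gibbs measure and its free energy}
Fix nonempty simple graphs $G_i=(V_i,E_i)$, $1\le i\le s$, without isolated vertices, and $\bb\in\R^s$. The ERGM is the law
\begin{equation}\label{ergm}
\pi(x)=Z_n^{-1}e^{H(x)},\qquad H=\sum_{i=1}^s\beta_iU_{G_i},
\end{equation}
and $X$ denotes a sample from it. We call $\bb$ \emph{ferromagnetic} if $\beta_i\ge0$ whenever $|E_i|\ge2$. With $I(u)=u\log u+(1-u)\log(1-u)$, define for graphons $W$
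\[
T(W)=\sum_i\beta_it(G_i,W),\qquad \cF(W)=T(W)-\frac12\int I(W).
\]
Let $L(u)=\sum_i\beta_iu^{|E_i|}-\frac12I(u)$ be the restriction of $\cF$ to constants. Graphons modulo relabeling form a compact space in the cut metric, on which $\cF$ is upper semicontinuous \cite{Lo,CV}. By \cite[Theorems 3.1 and 3.2]{CD}, $n^{-2}\log Z_n\to\max\cF$, and $X$ lies within any fixed cut distance of the set of maximizers with probability at least $1-e^{-cn^2}$. For ferromagnetic $\bb$ the maximizers are the constants that maximize $L$ \cite[Theorem 4.1]{CD}.

\subsection{Glauber dynamics}
Let $\Phi(u)=e^u/(1+e^u)$ and $\varphi_e=\Phi(\partial_eH)$. We resample each edge at rate one, which gives the $\pi$-reversible generator
\[
\cL f(x)=\sum_e(\varphi_e(x)-x_e)\,\partial_ef(x)=\sum_ec_e(x)\big(f(x^e)-f(x)\big),\qquad c_e=|\varphi_e-x_e|.
\]
Its semigroup is $P_t$.

\subsection{High and low temperature, and earlier work}
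A ferromagnetic $\bb$ is \emph{sub-critical} if $L$ has a single stationary point and $L''<0$ there. It is \emph{super-critical} if $L$ has two or more non-degenerate local maxima. The dynamics is fast in the first case and exponentially slow in the second \cite{BBS}.

In the perturbative region $\frac12\sum_i|\beta_i||E_i|(|E_i|-1)<1$, Sambale and Sinulis \cite{SS} proved a log-Sobolev inequality, which gives the proxy $\|\bv\|_2^2$ there. Beyond the sub-critical phase, the closest result is due to Winstein \cite{W}, who builds on the metastable mixing of Bresler, Nagaraj and Nichani \cite{BNN}. He conditions a ferromagnetic ERGM on a small cut ball around a non-degenerate global maximizer. His tail bound has proxy $\|\bv\|_1\|\bv\|_\infty$ in a limited range of $t$, proxy $n^2\|\bv\|_\infty^2$ beyond it, and an additive error $e^{-cn}$. He notes that $\|\bv\|_2$ should be the true scale. At critical points, the limit law and variance of the edge density were recently found by Liu, Shao, Shi and Xu \cite{LSSX} for the edge--triangle model, and by Miao and Zhao \cite{MZ} for ferromagnetic models with a unique maximizer.

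\section{Statements of the results}

Constants $c,C>0$ never depend on $n$, $f$, $\bv$ or $t$, and $\asymp$ means equality up to such constants.

\medskip\noindent\textbf{The range of Gaussian concentration.}
Besides $\cF$, we need the free energy of a single vertex of degree $un$ in a graph of density $p$:
\[
L_p(u)=\sum_i\beta_i\sum_{b\in V_i}p^{|E_i|-\deg b}\,u^{\deg b}-I(u).
\]
We call $\bb$ \emph{stable} if there is $p\in(0,1)$ such that
\begin{enumerate}
\item[(S1)] the constant $p$ is the only maximizer of $\cF$, and $L''(p)<0$;
\item[(S2)] $p$ is the only maximizer of $L_p$ on $[0,1]$, and $L_p''(p)<0$.
\end{enumerate}

\begin{maintheorem}\label{T1}
For every $\bb\in\R^s$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\bb$ is stable.
\item[(b)] There is $c>0$ such that for all $n$, all $\Lambda$-regular $f$ and all $t\ge0$,
\begin{equation}\label{main}
\P(|f(X)-\E f(X)|>t)\le2e^{-ct^2/\Lambda^2}.
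\end{equation}
In particular one can take $\Lambda=\|\bv\|_2$ for $f\in\Lip(\bv)$.
\item[(c)] For some $c>0$ and infinitely many $n$, \eqref{GN} holds for all $\bv$ and all $f\in\Lip(\bv)$.
\end{enumerate}
A ferromagnetic $\bb$ is stable if and only if $L$ has a unique global maximizer $p$ and $L''(p)<0$.
\end{maintheorem}

Applying (b) to the distance from the convex hull of a set $A\subset\cG_n$ gives Talagrand's convex distance inequality,
\[
\pi(A)\,\P\big(\dist(X,\operatorname{conv}A)> t\big)\le4e^{-ct^2}.
\]

Only global maximizers enter the criterion. Thus \eqref{main} holds at super-critical parameters with one non-degenerate global maximizer, although the spectral gap is exponentially small there. Strong repulsion is also allowed: the edge--two-star model with any negative two-star coefficient has strongly concave $\cF$, and is stable by Proposition \ref{growth} below.

For signed parameters (S2) is not redundant. Take $T=2t(K_{1,2},\cdot)-2t(2K_2,\cdot)$, where $2K_2$ is a pair of disjoint edges. Then $T(W)=2\Var(\delta_W)\le\lt{W-\frac12}^2$, so (S1) holds with $p=\frac12$. But $L_{1/2}(u)=2u^2-2u-I(u)$ is degenerate at $\frac12$, so \eqref{GN} fails.

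\medskip\noindent\textbf{All ferromagnetic parameters.}
The next result makes no assumption on the maximizers of $L$.

\begin{maintheorem}\label{T2}
Let $\bb$ be ferromagnetic and $n$ sufficiently large.
\begin{enumerate}
\item[(a)] For every $\Lambda$-regular $f$ and $t\ge0$,
\[
\P\big(\big|f(X)-\E[f(X)\mid m(X)]\big|>t\big)\le2e^{-ct^2/\Lambda^2}.
\]
\item[(b)] For every $\bv$,
\[
\sup_{f\in\Lip(\bv)}\sg{f(X)-\E f(X)}\asymp\|\bv\|_2+\|\bv\|_1\sg{m(X)-\E m(X)}.
\]
\item[(c)] If $p$ is a global maximizer of $L$ with $L''(p)<0$, and $\eta>0$ is small enough, then \eqref{main} holds for $\pi$ conditioned on $\{\|X-p\|_\square\le\eta\}$.
\end{enumerate}
\end{maintheorem}

Part (c) gives the scale predicted in \cite{W}, for all $t$ and with no additive error.

\medskip\noindent\textbf{Critical points.}
When the maximizer is unique, the right side of (b) can be computed.

\begin{maintheorem}\label{T3}
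Let $\bb$ be ferromagnetic. Suppose that $L$ has a unique global maximizer, and that its first non-vanishing derivative there has order $2k$. Then for large $n$, all $f\in\Lip(\bv)$ and all $t\ge0$,
\[
\P(|f(X)-\E f(X)|>t)\le2\exp\Big(-\frac{ct^2}{\|\bv\|_2^2+n^{-2k/(2k-1)}\|\bv\|_1^2}\Big).
\]
For every $\bv$ the denominator is optimal up to a constant, already for $f(x)=\sum_ev_ex_e$.
\end{maintheorem}

At the edge--triangle critical point, for instance, the proxy is $\|\bv\|_2^2+n^{-4/3}\|\bv\|_1^2$. The exponent agrees with the variance of $m$ found in \cite{LSSX,MZ}. As those papers show, it can change if $\bb$ is perturbed by $O(1/n)$, so Theorem \ref{T3} refers to the normalization \eqref{ergm}. We do not evaluate $\sg{m-\E m}$ at points of phase coexistence, and we do not optimize $c$.

\section{Main ideas of the proofs and organization of the article}

\subsection{Gaussian concentration}
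Stability is equivalent to quadratic growth of $\max\cF-\cF$ in $L^2$. From this we show that $\pi$ and $G(n,p)$ are comparable up to a factor $e^{Cn}$, which settles deviations much larger than $\Lambda\sqrt n$. The comparison is a mean-field approximation in the spirit of \cite{E,A}, and we prove it by revealing the edges one at a time.

For smaller deviations we may discard events of probability $e^{-cn}$. A cavity argument, following an idea of \cite{BNN}, shows that all degrees are typical off such an event. As in \cite{C,GN,W}, we then integrate along the Glauber semigroup. Those papers use couplings, which are sensitive to the absolute values of the interactions. We use a Bakry--\'Emery computation \cite{BE} instead, which needs only an upper bound on the spectrum of the Hessian of $H$. Discrete Bochner formulas for spin dynamics appear in \cite{BCDP,CCZ,Wa}. Here the curvature is positive only on a typical set, and we run the dynamics only for time $\sqrt n$. Convex functions are reduced to functions of bounded gradient by one sweep of block updates.

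\subsection{Ferromagnetic parameters}
We add Gaussian noise to $m(X)$, as Ellis and Newman \cite{EN} did for the Curie--Weiss model. Given the noisy value, $X$ is an ERGM with an extra repulsive term, and this signed model is stable even when the original one is critical. So the signed case of Theorem \ref{T1} is what yields Theorem \ref{T2}. Theorem \ref{T3} then follows from an estimate of the density of the noisy value.

\subsection{Organization}
Section \ref{S4} studies stability and proves its necessity. Sections \ref{S5}, \ref{S6} and \ref{S7} prove the three theorems.

\section{The stability condition}\label{S4}

\subsection{Expansion around a constant}
Fix $a\ge\max(8,|V_1|,\dots,|V_s|)$. Let $\bG$ be the set of isomorphism classes of nonempty graphs on at most $a$ vertices, none isolated, and let $\bG'=\bG\setminus\{K_2\}$. We write $\wedge$ for $K_{1,2}$ and $\triangle$ for $K_3$. For $p\in(0,1)$,
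\[
T(p+w)=T(p)+\sum_{F\in\bG}c_F\,t(F,w),\qquad c_F=c_F(p)=\sum_i\beta_i\,\#(F,G_i)\,p^{|E_i|-|E(F)|},
\]
where $\#(F,G)$ counts the edge subsets of $G$ that form a copy of $F$. Put $\sigma^2=p(1-p)$ and
\[
h(u)=I(p+u)-I(p)-I'(p)u,\qquad\cU(w)=\sum_{F\in\bG'}c_F\,t(F,w),\qquad V(u)=\sum_{j\ge2}c_{K_{1,j}}u^j.
\]
Then $2u^2\le h(u)\le u^2/\sigma^2$. If $L'(p)=0$, that is, $2c_{K_2}=I'(p)$, then
\begin{equation}\label{exp}
\cF(p)-\cF(p+w)=\frac12\int h(w)-\cU(w),\qquad L_p(p)-L_p(p+u)=h(u)-V(u).
\end{equation}
Let the \emph{strip kernel} $w$ equal $u$ when exactly one coordinate lies in $[0,\alpha]$, and $0$ otherwise. Only stars have all their edges covered by one vertex, so as $\alpha\to0$,
\begin{equation}\label{strip}
\frac12\int h(w)=\alpha h(u)+O(\alpha^2),\qquad\cU(w)=\alpha V(u)+O(\alpha^2).
\end{equation}

The following estimate will handle all subgraph counts.

\begin{lemma}\label{count}
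Let each edge $\se$ of $F\in\bG$ carry a kernel $w_\se$, evaluated at the variables of its endpoints.
\begin{enumerate}
\item[(i)] Let each vertex $b$ carry a function $\phi_b$ with $|\phi_b|\le1$. Fix some of the variables and integrate over the others. If both endpoints of $\se$ are integrated, then
\[
\Big|\int\prod_b\phi_b\prod_{\se'}w_{\se'}\Big|\le\op{w_\se}\Big(\int\prod_{\se'\ne\se}w_{\se'}^2\Big)^{1/2}.
\]
\item[(ii)] Suppose $|E(F)|\ge3$, two edges carry $w$, and the others carry $w'$ with $|w'|\le1$. Then the integral of $\prod_\se w_\se$ over all variables has absolute value at most $\op{w'}\lt w^2$ if $F$ is not a star, and at most $\|\delta_{w'}\|_\infty\lt w^2$ if it is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Freeze all variables except those of $\se=bb'$. Since $F$ is simple, the factors other than $w_\se$ form a product $g(y_b)g'(y_{b'})$. The double integral is at most $\op{w_\se}\lt g\lt{g'}$. Now integrate the remaining variables and use Jensen's inequality.

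(ii) For $F=K_{1,j}$ the integral is $\int\delta_{w'}^{j-2}\delta_w^2$. Suppose $F$ is not a star. If the two edges carrying $w$ are disjoint, apply (i) to any third edge. If they share a vertex $b$, some edge avoids $b$. Applying (i) to that edge with $y_b$ fixed gives $\op{w'}\int w(y_b,y)^2dy$, and we integrate over $y_b$.
\end{proof}

\subsection{Quadratic growth}

\begin{proposition}\label{growth}
The parameter $\bb$ is stable if and only if there are $p\in(0,1)$ and $c>0$ with
\begin{equation}\label{Q}
\cF(W)\le\cF(p)-c\lt{W-p}^2\quad\text{for all graphons }W.
\end{equation}
In that case, with $\kappa=c\sigma^2$, for all $w$ and $u$ such that $p+w$ and $p+u$ take values in $[0,1]$,
\begin{equation}\label{kappa}
\cU(w)\le\frac{1-\kappa}2\int h(w),\qquad V(u)\le(1-\kappa)h(u).
\end{equation}
Moreover $\sigma^2V''(0)\le1-\kappa$, and for every kernel $w$,
\begin{equation}\label{quad}
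c_\wedge t(\wedge,w)+c_{2K_2}t(2K_2,w)\le\frac{1-\kappa}{4\sigma^2}\lt w^2.
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{Q}. Then (S1) holds, and \eqref{exp} and \eqref{strip} give \eqref{kappa}, hence (S2). The last two claims are the second order terms of \eqref{kappa} at zero.

Conversely, suppose that $\bb$ is stable and \eqref{Q} fails. Then there is a sequence of nonzero kernels $w$ along which $\cF(p)-\cF(p+w)=o(\lt w^2)$. By compactness and (S1), $\|w\|_\square\to0$. Hence $\op w^4\le t(C_4,w)\le4\|w\|_\square\to0$. Write $\delta=\delta_w$ and $\rho=\lt\delta\le\op w$. Lemma \ref{count}(ii) gives
\begin{equation}\label{Ustar}
\cU(w)=\int V(\delta)+c_{2K_2}\bar w^2+o(\lt w^2).
\end{equation}
Since $\frac12\int h(w)\ge\lt w^2$, it follows that $\lt w\asymp\rho$.

Let $S=\{|\delta|>\sqrt\rho\}$, so that $|S|\le\rho$. For $y\in S$, the average of $w(y,\cdot)$ over $S^c$ is $(1+O(\sqrt\rho))\delta(y)$. The function $h(u)/u^2$ is positive and continuous on $[-p,1-p]$. So Jensen's inequality gives
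\[
\int_{S\times S^c}h(w)\ge\int_Sh(\delta)-o(\rho^2).
\]
On $S^c\times S^c$ take $\lambda(y,y')=(\delta(y)+\delta(y')-\bar w)/\sigma^2$, which is uniformly $o(1)$. By Legendre duality, $h(w)\ge\lambda w-(\sigma^2/2+o(1))\lambda^2$ there. By Cauchy--Schwarz and $|S|\to0$, the integrals of $\lambda w$ and of $\sigma^2\lambda^2$ over $S^c\times S^c$ both equal $\sigma^{-2}(2\int_{S^c}\delta^2-\bar w^2)+o(\rho^2)$. Altogether,
\[
\frac12\int h(w)\ge\int_Sh(\delta)+\frac1{2\sigma^2}\int_{S^c}\delta^2-\frac{\bar w^2}{4\sigma^2}-o(\rho^2).
\]
Put $\gamma=\frac1{2\sigma^2}-c_\wedge=-\frac12L_p''(p)$ and $\gamma'=\frac1{4\sigma^2}-c_\wedge-c_{2K_2}=-\frac12L''(p)$. Both are positive. Subtracting \eqref{Ustar},
\[
\cF(p)-\cF(p+w)\ge\int_S(h-V)(\delta)+\gamma\int_{S^c}\delta^2-(\gamma-\gamma')\bar w^2-o(\rho^2).
\]
By (S2), $(h-V)(u)\ge cu^2$. Also $\bar w^2\le\int_{S^c}\delta^2+o(\rho^2)$. The right side is therefore at least $(\min(c,\gamma,\gamma')-o(1))\rho^2$, a contradiction.
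\end{proof}

\subsection{Necessity of stability}
In Theorem \ref{T1}, (b) implies (c) because $\|\bv\|_2^2\le\|\bv\|_1\|\bv\|_\infty$.

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
Pass to a subsequence along which $\E X_e\to p$. Since $\partial_eH$ is bounded, $p\in(0,1)$. Let $f$ count the open edges in a set $S_n$. Then \eqref{GN} and the entropy inequality give, for every law $\nu$,
\[
(\E_\nu f-\E_\pi f)^2\le C|S_n|\,D(\nu\|\pi),
\]
where $D$ is relative entropy. Let $W$ be a step graphon, and let $\nu$ have independent edges with probabilities $W(i/n,j/n)$. Then $D(\nu\|\pi)=n^2(\max\cF-\cF(W))+o(n^2)$. Taking $S_n$ to be the discretization of a symmetric union of rectangles $S$, we obtain
\begin{equation}\label{weak}
\Big(\int_S(W-p)\Big)^2\le C|S|\,(\max\cF-\cF(W)).
\end{equation}
By $L^1$ approximation, this holds for all graphons and all symmetric measurable $S$. If $W$ is a maximizer, it forces $W=p$. Constant $W$ give $L(p)-L(u)\ge c(u-p)^2$. Strip kernels, with $S$ their support, give $(h-V)(u)\ge cu^2$ by \eqref{strip}. These statements imply (S1) and (S2).
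\end{proof}

\section{Gaussian concentration: Proof of Theorem \ref{T1}}\label{S5}

Later sections need a uniform statement. Call $H$ \emph{$A$-admissible} if, up to an additive constant, $H=\sum_{G\in\bG}\beta_{G,n}U_G$ with $|\beta_G|\le A$ and $|\beta_{G,n}-\beta_G|\le A/n$. The functional $\cF$ is then formed from the $\beta_G$. Sorting homomorphisms by their images shows that $n^2t(G,x)$ is admissible, with single limiting coefficient $\beta_G=1$. In particular this applies to $n^2m^j=n^2t(jK_2,x)$ for $j\le4$.

\begin{proposition}\label{uniform}
Let $H$ be $A$-admissible, and let \eqref{Q} hold with $c=1/A$. Then $|\E X_e-p|\le Cn^{-1/2}$, and $\sg{f(X)-\E f(X)}\le C\Lambda$ for all $\Lambda$-regular $f$. Here $C$ depends only on $a$ and $A$.
\end{proposition}

With Proposition \ref{growth}, this gives the implication from (a) to (b). The last sentence of Theorem \ref{T1} is proved after Lemma \ref{ferro}.

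In this section, constants depend only on $a$, $A$ and any displayed tolerances. Since $I'(p)=2c_{K_2}$, the density $p$ is bounded away from $0$ and $1$. We take $n$ large, the claims being trivial for bounded $n$.

Let $\mu$ be the law of $G(n,p)$, let $\tilde x_e=x_e-p$, and let $\delta_i=n^{-1}\sum_{j\ne i}\tilde x_{ij}$. Expanding $H$ in $\tilde x$ gives
\begin{equation}\label{U}
\pi=\frac{e^U\mu}{\E_\mu e^U},\qquad U=\sum_{F\in\bG}c_{F,n}U_F(\tilde x),
\end{equation}
with $c_{K_2,n}=O(1/n)$ and $c_{F,n}=c_F+O(1/n)$ for $F\in\bG'$. Thus $\varphi_e=\Phi(I'(p)+\partial_eU)$. Also $\E_\mu U=0$, so $\E_\mu e^U\ge1$. Counting embeddings gives
\begin{equation}\label{B}
|\partial_eH|\le C,\qquad|\partial_{ee'}H|\le B_{ee'}:=\begin{cases}C/n&\text{if $e,e'$ share one vertex},\\ C/n^2&\text{if $e,e'$ are disjoint},\end{cases}
\end{equation}
with $B_{ee}=0$. The row sums of $B$ are bounded, and $\sum_{e'}B_{ee'}^2\le C/n$. We will often use that only a fraction $O(1/n)$ of the maps $V(F)\to[n]$ are not injective. This remains true if some vertices have prescribed distinct images.

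\subsection{Comparison with the Erd\H os--R\'enyi graph}

\begin{lemma}\label{compare}
There is $\theta>0$ such that for every $g:\cG_n\to[0,1]$,
\begin{equation}\label{holder}
\E_\pi g\le e^{Cn}(\E_\mu g)^\theta,\qquad\E_\mu g\le e^{Cn}(\E_\pi g)^\theta.
\end{equation}
Moreover $|\E_\pi\tilde X_e|\le Cn^{-1/2}$, and $\pi(\op{\tilde X}>\eta)\le e^{-c(\eta)n^2}$ for each $\eta>0$.
\end{lemma}

\begin{proof}
Let $\nu$ be any law on $\cG_n$, and put $D=D(\nu\|\mu)$. Order the edges. For $X\sim\nu$ let $Y_e=\E[\tilde X_e\mid X_{e'},\,e'<e]$ and $\Delta=\tilde X-Y$. The chain rule for entropy gives
\begin{equation}\label{chain}
D=\E\sum_eh(Y_e)=\frac{n^2}2\E\int h(Y)\ge n^2\,\E\lt Y^2.
\end{equation}
The $\Delta_e$ are martingale differences bounded by $1$. Azuma's inequality on a $\frac14$-net of the unit sphere of $\R^n$ gives
\begin{equation}\label{net}
\P(\op\Delta>t)\le2\cdot9^ne^{-n^2t^2/16},\qquad\text{so}\qquad\E\op\Delta^2\le C/n.
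\end{equation}

Expand $U_F(Y+\Delta)$ by placing $Y$ or $\Delta$ on each edge of $F$. The term with $\Delta$ on every edge is a sum of products of distinct martingale differences, so it has mean zero. The term with $Y$ on every edge is $n^2t(F,Y)+O(n)$. By Lemma \ref{count}(i), every other term is at most $n^2\op\Delta\lt Y+O(n)$ in absolute value. Hence
\[
\E_\nu U=n^2\,\E\,\cU(Y)+O(n+\sqrt{nD}).
\]
Using \eqref{kappa}, \eqref{chain} and $|\cU(Y)|\le C\lt Y^2$, we get
\[
-C(D+n)\le\E_\nu U\le(1-\kappa/2)D+Cn.
\]
By the Gibbs variational principle, there is $\theta_0>0$ such that $\E_\mu e^{rU}\le e^{Cn}$ for $-\theta_0\le r\le1+\theta_0$. H\"older's inequality now gives \eqref{holder} with $\theta=\theta_0/(1+\theta_0)$.

For $\nu=\pi$ we have $D\le\E_\pi U$, so $D\le Cn$. Then \eqref{chain} and symmetry bound $\E_\pi\tilde X_e$. The last claim follows from \eqref{holder} and from \eqref{net} with $\nu=\mu$.
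\end{proof}

\begin{lemma}\label{cavity}
For each $\e>0$, $\pi(\max_i|\delta_i|>\e)\le e^{-c(\e)n}$.
\end{lemma}

\begin{proof}
Let $\tilde x^{(i)}$ be $\tilde x$ with the entries at vertex $i$ set to zero, so that $\op{\tilde x^{(i)}}\le\op{\tilde x}$. Let $U^{(i)}$ be the part of \eqref{U} coming from embeddings that send some vertex $b$ of $F$ to $i$. If $F$ has an edge avoiding $b$, these embeddings contribute $O(n\op{\tilde x^{(i)}}+1)$ by Lemma \ref{count}(i). Otherwise $F$ is a star centered at $b$. Therefore
\[
U^{(i)}=nV(\delta_i)+O\big(n\op{\tilde x^{(i)}}+1\big).
\]
Given the edges not at $i$, the edges at $i$ have density at most $e^{U^{(i)}}$ with respect to $\mu$, since $U^{(i)}$ has conditional $\mu$-mean zero. Each of the $n$ possible values of $u=\frac n{n-1}\delta_i$ has $\mu$-probability at most $e^{-(n-1)h(u)}$. By \eqref{kappa}, on the event $\op{\tilde x^{(i)}}\le\eta$ the conditional probability of $|\delta_i|>\e$ is at most
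\[
n\exp\big(C(\eta n+1)-2\kappa\e^2(n-1)\big).
\]
Choose $\eta$ small, and use Lemma \ref{compare} and a union bound.
\end{proof}

\subsection{The dynamics on the typical set}
Define
\[
\cT=\{x:\op{\tilde x}\le\eta,\ \max_i|\delta_i|\le\e\},\qquad J_{ee'}(x)=\partial_e\varphi_{e'}(x).
\]
Note that $|J_{ee'}|\le B_{ee'}$ everywhere.

\begin{lemma}\label{typical}
One can fix $0<\eta\le\e$ so that for all $x\in\cT$:
\begin{enumerate}
\item[(i)] $\operatorname{sgn}(\delta_i)\,\cL\delta_i\le-\kappa\e/8$ whenever $|\delta_i|\ge\e/2$;
\item[(ii)] $\av{w,J(x)w}\le(1-\kappa/2)|w|^2$ for all $w\in\R^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative $\partial_{ij}U$ is a sum over $F$ and oriented edges $bb'$ of $F$, with $b\mapsto i$ and $b'\mapsto j$. Stars centered at $b$ contribute $V'(\delta_i)+O(1/n)$. Every other $F$ has an edge avoiding $b$. Multiply such a term by arbitrary signs $\phi_j$, average over $j$, and apply Lemma \ref{count}(i). This gives
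\begin{equation}\label{field}
\frac1n\sum_{j\ne i}|\partial_{ij}U-V'(\delta_i)|\le C(\eta+1/n)\quad\text{on }\cT.
\end{equation}
Hence $\cL\delta_i=\chi(\delta_i)+O(\eta+1/n)$, where $\chi(u)=\Phi(I'(p)+V'(u))-p-u$. Since $\chi(0)=0$ and $\chi'(0)=\sigma^2V''(0)-1\le-\kappa$, (i) holds if $\e$ and then $\eta$ are small.

Since $\Phi'(I'(p))=\sigma^2$, the mean value theorem gives
\[
|J_{ee'}-\sigma^2\partial_{ee'}U|\le B_{ee'}(|\partial_{e'}U|+C/n).
\]
The matrix on the right has bounded column sums, and row sums $O(\e+1/n)$ by \eqref{field}. By the Schur test its norm is $O(\sqrt{\e+1/n})$.

Next, $\sum_{e,e'}w_ew_{e'}\partial_{ee'}U_F$ is a sum over ordered pairs of distinct edges of $F$ carrying $w$, with $\tilde x$ on the other edges. Including non-injective maps costs $O(|w|^2/n)$, because $2|w_ew_{e'}|\le w_e^2+w_{e'}^2$ and $w$ vanishes on the diagonal. By Lemma \ref{count}(ii), the graphs with at least three edges then contribute $O(\e)|w|^2$. By \eqref{quad}, those with two edges contribute at most $(1-\kappa)|w|^2/\sigma^2$ to $\sum w_ew_{e'}\partial_{ee'}U$. So (ii) holds for small $\e$.
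\end{proof}

\begin{lemma}\label{bochner}
Consider Glauber dynamics on any subset of the edges, for any Hamiltonian satisfying \eqref{B}. Then $g=P_tf$ satisfies
\[
(\partial_t-\cL)|\nabla g|^2\le2\av{\nabla g,J\nabla g}-(2-C/n)|\nabla g|^2.
\]
\end{lemma}

\begin{proof}
The product rule $\partial_e(uv)(x)=u(x)\partial_ev(x)+\partial_eu(x)v(x^e)$ gives
\[
\partial_e\cL g=\cL\partial_eg-\partial_eg+\sum_{e'}J_{ee'}\big(\partial_{e'}g+(1-2x_e)\partial_{ee'}g\big).
\]
Also $\cL(\partial_eg)^2=2\partial_eg\,\cL\partial_eg+\sum_{e'}c_{e'}(\partial_{ee'}g)^2$. Therefore
\[
(\partial_t-\cL)|\nabla g|^2\le2\av{\nabla g,J\nabla g}-2|\nabla g|^2+\sum_{e,e'}\Big(2|J_{ee'}\,\partial_eg\,\partial_{ee'}g|-c_{e'}(\partial_{ee'}g)^2\Big).
\]
Each summand is at most $J_{ee'}^2(\partial_eg)^2/c_{e'}$. The rates are bounded below, and $\sum_{e'}J_{ee'}^2\le C/n$.
\end{proof}

Let $t_*=\sqrt n$, let $\tau$ be the first time the dynamics $(X_t)$ is outside $\cT$, and put $b(x)=\P_x(\tau\le t_*)$. For $u\in[0,1]$, let $N_u$ be the Markov kernel that independently resamples each edge from $\mu$ with probability $u$.

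\begin{lemma}\label{escape}
For all $u\in[0,1]$, $\E_\pi N_ub\le e^{-cn}$.
\end{lemma}

\begin{proof}
Write $b\le b_1+b_2$. Here $b_1(x)$ is the probability that $\op{\tilde X_t}>\eta$ for some $t\le t_*$, and $b_2(x)$ is the probability that $\tau\le t_*$ and $\max_i|\delta_i(X_\tau)|>\e$.

Updates occur at total rate $M$ and preserve $\pi$. So $\E_\pi b_1\le(1+Mt_*)\,\pi(\op{\tilde X}>\eta)\le e^{-cn^2}$. Since $N_u$ preserves $\mu$, two applications of \eqref{holder} give $\E_\pi N_ub_1\le e^{-cn^2}$.

For $b_2$, let $\lambda=\kappa\e/8$ and $g=\exp(\lambda n(\pm\delta_i-\e))$. A flip changes $n\delta_i$ by at most one, so $\cL g\le\lambda n(\pm\cL\delta_i+\lambda)g$. On $\cT$, this is nonpositive where $\pm\delta_i\ge\e/2$, by Lemma \ref{typical}(i), and at most $2ne^{-\lambda\e n/2}$ elsewhere. If $\max_i|\delta_i(x)|\le\e/2$, Dynkin's formula gives
\[
\E_xg(X_{\tau\wedge t_*})\le(1+2nt_*)e^{-\lambda\e n/2}.
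\]
Summing over $i$ and the signs, $b_2(x)\le e^{-cn}$ for such $x$. Finally, $N_u\delta_i=(1-u)\delta_i$. So Lemma \ref{cavity} at level $\e/4$ and Hoeffding's inequality show that $\max_i|\delta_i|\le\e/2$ with $\pi N_u$-probability at least $1-e^{-cn}$.
\end{proof}

\subsection{Functions of bounded gradient}

\begin{proof}[Proof of Proposition \ref{uniform} when $|\nabla f|\le1$]
Assume that $0$ is a median of $f(X)$. Let $f_0$ be $f$ truncated to $[-\sqrt n,\sqrt n]$, so that $|\nabla f_0|\le1$.

By Lemmas \ref{typical}(ii) and \ref{bochner}, $G=|\nabla P_tf_0|^2$ satisfies $(\partial_t-\cL)G\le-\frac\kappa2G$ on $\cT$, and $(\partial_t-\cL)G\le CG$ everywhere. The Feynman--Kac formula gives, for $t\le t_*$,
\begin{equation}\label{decay}
|\nabla P_tf_0|\le e^{-\kappa t/4}+R,\qquad R:=e^{Ct_*}\sqrt b.
\end{equation}
By Lemma \ref{escape}, $\E_\pi N_uR\le e^{-cn}$ for all $u$.

We next show that $g=P_{t_*}f_0$ is nearly constant. We have $\frac d{du}N_ug=-\sum_e\tilde x_eN_u\partial_eg$, which is at most $nN_u|\nabla g|$ in absolute value. Also $N_1g$ is the constant $g_0=\E_\mu g$. Hence
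\begin{equation}\label{flat}
|g-g_0|\le1+R',\qquad R':=n\int_0^1N_uR\,du,\qquad\E_\pi R'\le e^{-cn}.
\end{equation}

For $\lambda\ge0$ we have $|e^{\lambda y}-e^{\lambda y'}|\le\frac\lambda2|y-y'|(e^{\lambda y}+e^{\lambda y'})$. Together with reversibility, this gives for every function $\phi$
\begin{equation}\label{dir}
\E[-e^{\lambda f_0}\cL\phi]=\frac12\sum_e\E[c_e\,\partial_e\phi\,\partial_ee^{\lambda f_0}]\le\frac\lambda2\E\big[e^{\lambda f_0}|\nabla\phi|\big].
\end{equation}
Let $\Psi(\lambda)=\E e^{\lambda f_0}\ge\frac12$. Write $f_0=g-\int_0^{t_*}\cL P_tf_0\,dt$ and combine \eqref{decay}--\eqref{dir}:
\[
\Psi'(\lambda)-g_0\Psi(\lambda)\le(1+2\lambda/\kappa)\Psi(\lambda)+(1+\lambda t_*)e^{\lambda\sqrt n-cn}.
\]
For $\lambda\le c\sqrt n/2$ the last term is at most $\Psi(\lambda)$. Integrating, and doing the same for $-f_0$,
\[
\E e^{\lambda(f_0-g_0)}\le e^{2|\lambda|+\lambda^2/\kappa},\qquad|\lambda|\le c\sqrt n/2.
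\]
Taking $\lambda=\pm1$ and using the median gives $|g_0|\le C$. Markov's inequality then yields
\begin{equation}\label{small}
\P(|f(X)|\ge t)\le Ce^{-ct^2},\qquad0\le t\le\sqrt n.
\end{equation}

For the dynamics of $\mu$ one has $|\nabla P_tf|\le e^{-t}$. So the computation \eqref{dir} gives the classical bound $\mu(|f-\E_\mu f|\ge t)\le2e^{-t^2}$. By \eqref{holder},
\[
\P(|f(X)-\E_\mu f|\ge t)\le e^{Cn-\theta t^2}.
\]
Thus $|\E_\mu f|\le C\sqrt n$, and \eqref{small} also holds for $t\ge K\sqrt n$ if $K$ is a large constant. For $\sqrt n\le t\le K\sqrt n$, use \eqref{small} at $\sqrt n$ and decrease $c$. Hence $\sg{f(X)}\le C$.
\end{proof}

\subsection{Convex functions}
We use Paulin's theorem \cite[Section 3.2]{P}. If the Dobrushin matrix of a law $\gamma$ has row and column sums at most $\frac12$, then $\E_\gamma\exp(d_T(X,\Omega)^2/52.2)\le1/\gamma(\Omega)$ for every set $\Omega$, where $d_T$ is Talagrand's convex distance. A convex $1$-Lipschitz $f$ satisfies $f(x)\le\sup_\Omega f+d_T(x,\Omega)$. So $\sg{f-\E_\gamma f}\le C$ under $\gamma$.

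\begin{proof}[Proof of Proposition \ref{uniform} when $f$ is convex and $1$-Lipschitz]
Split the edges $ij$ into classes $S_1,\dots,S_K$ according to $i+j$ modulo $K$. If $K$ is a large constant, the restriction of $B$ to each class $S$ has row sums at most $\frac12$. Let $E_S$ denote conditional expectation given the edges outside $S$. Paulin's theorem gives $\sg{f-E_Sf}\le C$. Put $f_1=E_{S_1}\cdots E_{S_K}f$. Then
\[
f-f_1=\sum_jE_{S_1}\cdots E_{S_{j-1}}(f-E_{S_j}f),\qquad\text{so}\qquad\sg{f-f_1}\le C.
\]
By the previous case, it remains to show that $|\nabla f_1|\le C$.

For a set $Q$ of edges, define
\[
[g]_Q^2=\sup_x\Big(\sum_{e\in Q}(\partial_eg(x))^2+\sum_{e\notin Q}(g(x)-g(x^e))_+^2\Big).
\]
Taking a subgradient at $x$ shows that $[f]_\emptyset\le1$. So it is enough to prove $[E_Sg]_{Q\cup S}\le C[g]_Q$ for each class $S$.

Fix $x$, and let $Y$ have the law $\gamma$ of $X$ conditioned to agree with $x$ outside $S$. For the dynamics of $\gamma$, Lemma \ref{bochner} gives $\E_\gamma|\nabla P_t\phi|^2\le e^{-t/2}\E_\gamma|\nabla\phi|^2$. Integrating in $t$, and using that $\gamma(y^e)/\gamma(y)$ is bounded for $e\in S$,
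\begin{equation}\label{PI}
\Var_\gamma\phi\le2\sum_{e\in S}\E_\gamma(\partial_e\phi)^2\le C\sum_{e\in S}\E_\gamma(\phi(Y)-\phi(Y^e))_+^2.
\end{equation}
For $e\in S$ we have $\partial_eE_Sg=0$. For $e\notin S$, let $r_e(Y)$ be $e^{H(Y^e)-H(Y)}$ divided by its $\gamma$-mean. Then
\[
E_Sg(x)-E_Sg(x^e)=\E_\gamma\big[r_e(Y)(g(Y)-g(Y^e))\big]-\Cov_\gamma(g,r_e).
\]
Since $0\le r_e\le C$, Jensen's inequality bounds the contribution of the first terms by $C[g]_Q$. For $e'\in S$ we have $|\partial_{e'}r_e|\le CB_{ee'}$. So \eqref{PI} gives $\Var_\gamma(\sum_e\alpha_er_e)\le C|\alpha|^2$ for every $\alpha$. By duality and \eqref{PI} again,
\[
\sum_{e\notin S}\Cov_\gamma(g,r_e)^2\le C\Var_\gamma g\le C[g]_Q^2.\qedhere
\]
\end{proof}

\section{Ferromagnetic parameters: Proof of Theorem \ref{T2}}\label{S6}

Let $\bb$ be ferromagnetic, and let $\cM\subset(0,1)$ be the set of global maximizers of $L$. It is finite, because $L''$ is a nonzero rational function. The following lemma sharpens the H\"older argument of \cite{CD}.

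\begin{lemma}\label{ferro}
For all graphons, $\cF(W)\le\int L(W)$. There are $r,c>0$ such that
\begin{equation}\label{transverse}
\cF(W)\le L(\bar W)-c\Var(W)\quad\text{whenever }\dist(\bar W,\cM)\le4r.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ have $j\ge2$ edges. Single out two of them, $\se$ and $\se'$, and put $Y=W^{j/2}$. By the weighted arithmetic--geometric mean inequality,
\[
t(G,W)\le\frac{j-2}j\int Y^2+\frac2j\int Y_\se Y_{\se'}.
\]
The last integral is $\bar Y^2$ or $\int\delta_Y^2$, and both are at most $\bar Y^2+\frac12\Var(Y)$. Hence $t(G,W)\le\int W^j-\Var(Y)/j$, which proves the first claim. With $y=\bar Y^{2/j}\ge\bar W$ we have $|Y-\bar Y|\ge y^{j/2-1}|W-y|$. So $\Var(Y)\ge\bar W^{j-2}\Var(W)$.

If some $\beta_i$ with $|E_i|\ge2$ is positive, we conclude that $\cF(W)\le\int L(W)-c\Var(W)$ for $\bar W$ near $\cM$. The function
\[
(q,u)\mapsto\frac{L(u)-L(q)-L'(q)(u-q)}{(u-q)^2}
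\]
extends continuously to $(0,1)\times[0,1]$, and is nonpositive for $q\in\cM$. So $\int L(W)\le L(\bar W)+o(1)\Var(W)$ as $\bar W$ approaches $\cM$, and \eqref{transverse} follows. If there is no such $\beta_i$, then $L''\le-2$ and \eqref{transverse} is immediate.
\end{proof}

If $\cM=\{p\}$ and $L''(p)<0$, the first claim gives \eqref{Q}, so $\bb$ is stable. The converse is contained in (S1). This completes the proof of Theorem \ref{T1}.

Decrease $r$ so that the intervals $[p-4r,p+4r]$, $p\in\cM$, are disjoint subsets of $(0,1)$ on which $L''\le1$. Let $\mathcal N=\{z:\dist(z,\cM)\le r\}$. Let $\xi$ be an independent standard Gaussian, and put
\[
\zeta=m(X)+\frac{\xi}{\sqrt2\,n}.
\]
By the results of \cite{CD} quoted earlier, $\P(\zeta\notin\mathcal N)\le e^{-cn^2}$. Given $\zeta=z$, the law of $X$ is
\[
\pi_z\propto\pi\,e^{-n^2(m-z)^2}.
\]
This measure has an admissible Hamiltonian, with $\cF_z(W)=\cF(W)-(\bar W-z)^2$. We write $\E_z$ for its expectation.

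\begin{lemma}\label{pinned}
Uniformly in $z\in\mathcal N$, the functional $\cF_z$ satisfies \eqref{Q} at a point $q(z)$. This point is smooth in $z$ and solves $L'(q)=2(q-z)$, and $q(p)=p$ for $p\in\cM$.
\end{lemma}

\begin{proof}
Let $|z-p|\le r$ with $p\in\cM$. Then $\cF_z(p)\ge\max L-r^2$, while $\cF_z(W)\le\max L-4r^2$ if $|\bar W-p|\ge3r$. On $[p-3r,p+3r]$, the function $L(u)-(u-z)^2$ has second derivative at most $-1$ and an interior maximizer $q$. For $\bar W$ in this interval, \eqref{transverse} gives
\[
\cF_z(W)\le\cF_z(q)-\tfrac12(\bar W-q)^2-c\Var(W).
\]
For other $W$ the gap is at least $3r^2$. This proves \eqref{Q}. Smoothness follows from the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $f$ be $\Lambda$-regular, and put $g(z)=\E_zf$ for $z\in\mathcal N$. Extend $g$ to $\R$ by linear interpolation between the components of $\mathcal N$, and by constants beyond them. Proposition \ref{uniform} applies to $\pi_z$ for $z\in\mathcal N$. On the event $\zeta\notin\mathcal N$, which has probability at most $e^{-cn^2}$, we use $|f-g|\le n\Lambda$. Together these give $\sg{f(X)-g(\zeta)}\le C\Lambda$.

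The function $m$ is $(2/n)$-regular. So on $\mathcal N$,
\[
|g'(z)|=2n^2|\Cov_{\pi_z}(f,m)|\le Cn\Lambda.
\]
Thus $g$ is $Cn\Lambda$-Lipschitz on $\R$. Since $\sg{\zeta-m(X)}\le C/n$, we obtain
\begin{equation}\label{fg}
\sg{f(X)-g(m(X))}\le C\Lambda.
\end{equation}
Conditional expectation contracts the norm, so (a) follows.

(b) Let $f\in\Lip(\bv)$, and let $f^{\rm sym}$ be its average over all relabelings of the vertices. Then $|\partial_ef^{\rm sym}|\le\|\bv\|_1/M$, so $f^{\rm sym}$ is $(\|\bv\|_1/\sqrt M)$-regular. It defines the same function $g$, because $\pi_z$ is invariant under relabeling. Hence $g$ is $C\|\bv\|_1$-Lipschitz. By \eqref{fg},
\[
\sg{f-\E f}\le2\sg{f-g(\E m)}\le C\|\bv\|_2+C\|\bv\|_1\sg{m-\E m}.
\]
For the lower bound take $f=\sum_ev_ex_e$. Then $f^{\rm sym}=\frac n{n-1}\|\bv\|_1m$, and the triangle inequality gives $\sg{f-\E f}\ge\|\bv\|_1\sg{m-\E m}$. Since $\partial_{ee'}H\ge0$, the FKG inequality gives
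\[
\sg{f-\E f}^2\ge\Var f\ge\sum_ev_e^2\Var X_e\ge c\|\bv\|_2^2.
\]

(c) Let $\hat\pi\propto\pi e^{-n^2(m-p)^4}$. Its functional $\cF(W)-(\bar W-p)^4$ satisfies \eqref{Q} at $p$. Indeed, for $\bar W$ near $p$ this follows from \eqref{transverse} and $L''(p)<0$, and otherwise the penalty gives a fixed gap. So Proposition \ref{uniform} applies to $\hat\pi$. In particular $m_0=\E_{\hat\pi}m=p+O(n^{-1/2})$, and $\sg{n(m-m_0)}\le C$ under $\hat\pi$.

Let $\Omega=\{\|x-p\|_\square\le\eta\}$. Lemma \ref{compare} gives $\hat\pi(\Omega)\ge\frac12$. On $\Omega$ we have $|m-m_0|\le2\eta$, and therefore
\[
\frac{d\pi(\cdot\mid\Omega)}{d\hat\pi}\le2e^{n^2(m-p)^4}\le Ce^{32\eta^2n^2(m-m_0)^2}.
\]
For small $\eta$ this density is bounded in $L^2(\hat\pi)$. By Cauchy--Schwarz, $\sg{f-\E_{\hat\pi}f}\le C\Lambda$ under $\pi(\cdot\mid\Omega)$, and centering at the mean costs a factor of two.
\end{proof}

\section{Critical points: Proof of Theorem \ref{T3}}\label{S7}

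For $k=1$ we have $n^{-1}\|\bv\|_1\le\|\bv\|_2$, so Theorems \ref{T1} and \ref{T2} apply. Let $k\ge2$ and $\cM=\{p\}$. By Theorem \ref{T2}(b) and its proof, it suffices to show that
\begin{equation}\label{goal}
\sg{m-\E m}\asymp\ell_n:=n^{-k/(2k-1)}.
\end{equation}
The density $\rho$ of $\zeta$ satisfies $(\log\rho)'(z)=2n^2(\E_zm-z)$, so we need the first correction to $\E_zm$.

Regard $\sigma^2=q(1-q)$, $c_\wedge$, $c_\triangle$ and $\lambda=2\sigma^2c_\wedge$ as functions of the density $q$, with primes denoting derivatives in $q$. Define
\[
\Gamma(q)=-\sum_i\beta_i|E_i|\Big(\binom{|V_i|}2-1\Big)q^{|E_i|-1}+\frac{\lambda\lambda'}{2(1-\lambda)}+(3\sigma^6c_\triangle^2)'.
\]
This is the derivative of the finite size correction found by Miao and Zhao \cite{MZ}, who also showed that it is negative at $p$. We need its analogue for $\pi_z$, and we include proofs of both facts.

\begin{lemma}\label{mean}
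Uniformly for $z\in\mathcal N$, with $q=q(z)$,
\[
\E_zm=q+\frac{\Gamma(q)+qL''(q)}{(2-L''(q))\,n}+O(n^{-3/2}).
\]
\end{lemma}

\begin{proof}
We work under $\pi_z$, using the expansion \eqref{U} around $q$. The penalty does not change $c_\wedge$ or $c_\triangle$, and $0\le\lambda\le1-\kappa$ by Proposition \ref{growth}. We have $m=(1-\frac1n)q+n^{-2}U_{K_2}(\tilde x)$, and an edge extends to $G_i$ in $(n-2)\cdots(n-|V_i|+1)$ ways. So
\begin{equation}\label{c1}
n\,c_{K_2,n}=2q-\sum_i\beta_i|E_i|\Big(\binom{|V_i|}2-1\Big)q^{|E_i|-1}+O(1/n).
\end{equation}
For a set $F$ of boundedly many edges, let $\av F=\E\prod_{e\in F}\tilde X_e$. This depends only on the isomorphism class of $F$.

\emph{Step 1: local fields.} By \eqref{B}, $\partial_eU$ is $Cn^{-1/2}$-regular. Also $\E\varphi_e-q=\av{K_2}=O(n^{-1/2})$. So Proposition \ref{uniform} gives $\sg{\partial_eU}\le Cn^{-1/2}$. If $g$ does not depend on $x_e$, then $\E[\tilde X_eg]=\E[(\varphi_e-q)g]$. Hence a monomial in $\tilde X$ in which some edge occurs exactly once has mean $O(n^{-1/2})$.

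\emph{Step 2: products over at least two edges.} Let $|F|\ge2$. Given the edges outside $F$, those in $F$ have density proportional to
\[
\exp\Big(\sum_{\emptyset\ne S\subset F}\theta_S\prod_{e\in S}\tilde x_e\Big)
\]
with respect to $\mu$. Here $\theta_{\{e\}}=\partial_eU+O(1/n)$, and $\theta_S=O(n^{2-j})$ if $S$ spans $j$ vertices. Expanding the exponential to second order and using Step 1,
\begin{equation}\label{cluster}
\av F=\sigma^{2|F|}\,\E\big[\theta_F+\mathbf 1_{F=\{e,e'\}}\,\partial_eU\,\partial_{e'}U\big]+O(n^{-3/2}).
\end{equation}
Thus $\av F=O(1/n)$ always, and $\av F=O(n^{-3/2})$ if $|F|\ge3$ and $F$ is not a triangle. The coefficient $\theta_F$ is the derivative of $U$ in all edges of $F$. Step 1 applies to its non-constant monomials, so
\begin{equation}\label{thetas}
\E\theta_\wedge=\frac{2c_\wedge}n+O(n^{-3/2}),\qquad\av\triangle=\frac{6\sigma^6c_\triangle}n+O(n^{-3/2}).
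\end{equation}

\emph{Step 3: the equation for one edge.} By symmetry, $\E\partial_eU_F=(2+O(1/n))\sum_{\se\in E(F)}\av{F-\se}$. The definition of $c_F$ gives $\sum_Fc_F\,\#\{\se:F-\se\cong F'\}=c_{F'}'$, where isolated vertices are discarded. Next,
\[
\av{K_2}=\E\varphi_e-q=\sigma^2\E\partial_eU+\tfrac12\sigma^2(1-2q)\E(\partial_eU)^2+O(n^{-3/2}).
\]
For $\pi_z$ we have $\frac1{2\sigma^2}-c_{K_2}'=2-L''(q)$. Combining these facts,
\begin{equation}\label{edge}
\begin{aligned}
(2-L''(q))\av{K_2}={}&c_{K_2,n}+c_\wedge'\av\wedge+c_\triangle'\av\triangle+c_{2K_2}'\av{2K_2}\\
&+\tfrac14(1-2q)\E(\partial_eU)^2+O(n^{-3/2}).
\end{aligned}
\end{equation}
In particular $\av{K_2}=O(1/n)$. With Proposition \ref{uniform} this gives $\E(\sum_e\tilde X_e)^2=O(n^2)$. Expanding the square and using $\av\wedge=O(1/n)$, we find $\av{2K_2}=O(n^{-2})$.

\emph{Step 4: second moments.} Up to a constant $O(1/n)$, the field $\partial_eU$ is a linear combination of averages of monomials over copies of $F-\se$, $F\in\bG'$. Each average is over the positions of the \emph{free} vertices, namely those outside $\se$, and every edge of $F-\se$ has a free endpoint. The graphs with exactly one free vertex contribute to $\partial_{ij}U$, up to $O(1/n)$,
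\[
\frac{2c_\wedge}n\sum_l(\tilde x_{il}+\tilde x_{jl})+\frac{6c_\triangle}n\sum_l\tilde x_{il}\tilde x_{jl}.
\]
Expand $\E[\partial_eU\,\partial_{e'}U]$ for $e'$ equal or adjacent to $e$, and count coincidences of a free vertex with another vertex.

With no coincidence, the two monomials are edge-disjoint and their union is not a triangle. By Steps 2 and 3, only unions isomorphic to $\wedge$ contribute more than $O(n^{-3/2})$. Terms with one coincidence have total weight $O(1/n)$. By Step 1 they matter only if the two monomials are equal, which forces each to have exactly one free vertex. Terms with more coincidences have total weight $O(n^{-2})$. Therefore, for adjacent $e,e'$, and up to $O(n^{-3/2})$,
\[
\E[\partial_eU\,\partial_{e'}U]=4c_\wedge^2\Big(\av\wedge+\frac{\sigma^2}n\Big),\qquad\E(\partial_eU)^2=8c_\wedge^2\Big(\av\wedge+\frac{\sigma^2}n\Big)+\frac{36c_\triangle^2\sigma^4}n.
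\]
Now \eqref{cluster} and \eqref{thetas} give $(1-\lambda^2)\av\wedge=(\lambda+\lambda^2)\sigma^2/n+O(n^{-3/2})$, that is,
\[
\av\wedge=\frac{\sigma^2\lambda}{(1-\lambda)n}+O(n^{-3/2}).
\]
Substituting all of this and \eqref{c1} into \eqref{edge} yields
\[
(2-L''(q))\av{K_2}=\frac{2q+\Gamma(q)}n+O(n^{-3/2}).
\]
The lemma follows, since $\E_zm=(1-\frac1n)(q+\av{K_2})$.
\end{proof}

\begin{lemma}\label{sign}
If $L''(p)=L'''(p)=0$, then $\Gamma(p)<0$.
\end{lemma}

\begin{proof}
Let $\omega_i(q)=2\beta_i|E_i|(|E_i|-1)q^{|E_i|-1}(1-q)\ge0$. Then $2\sigma^2L''=\sum_i\omega_i-1$. So at $p$ we have $\sum_i\omega_i=1$ and $\sum_i\omega_i'=0$. Since $\omega_i'\ge\omega_i(\frac1p-\frac1{1-p})$, it follows that $p\ge\frac12$ and
\[
\sum_i(\omega_i')_+=\sum_i(\omega_i')_-\le\frac1{1-p}.
\]
We bound the three terms of $\Gamma(p)$. As $\binom{|V_i|}2\ge|E_i|$, the first is at most $-\frac1{2(1-p)}$.

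Since $\#(\wedge,G_i)\le\binom{|E_i|}2$, the function $\lambda$ is a combination of the $\omega_i$ with constant coefficients in $[0,\frac12]$. So the second term is at most $\frac1{4(1-p)}$.

Since $\#(\triangle,G_i)\le\frac13\binom{|E_i|}2$, the function $y=q\sigma^2c_\triangle$ is such a combination with coefficients in $[0,\frac1{12}]$. So the third term is
\[
\Big(\frac{3y^2(1-q)}q\Big)'\le\frac{6yy'(1-p)}p\le\frac1{24p}\le\frac1{24(1-p)}.
\]
The sum of the three bounds is negative.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
By Lemmas \ref{pinned}, \ref{mean} and \ref{sign}, on $\mathcal N$,
\[
(\log\rho)'(z)=n^2D_n(z)+O(\sqrt n),\qquad D_n(z)=L'(q(z))+\frac{\gamma(z)}n,
\]
where $\gamma$ is smooth, independent of $n$, and $\gamma(p)=\Gamma(p)<0$. We have $q'(z)=2/(2-L''(q))\asymp1$. So for small $r$,
\[
-\frac d{dz}L'(q(z))\asymp|z-p|^{2k-2}.
\]
Hence $D_n$ has a zero $z_n$ with $p-z_n\asymp u_n:=n^{-1/(2k-1)}$.

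The average of $|z-p|^{2k-2}$ over any interval with endpoint $z_n$ is at least $cu_n^{2k-2}$, and this is much larger than $1/n$. Note also that $n^2u_n^{2k-2}=\ell_n^{-2}$, $\sqrt n\le\ell_n^{-1}$ and $\ell_n=o(u_n)$. Therefore
\[
\operatorname{sgn}(z-z_n)(\log\rho)'(z)\le-\frac{c|z-z_n|}{\ell_n^2}+\frac C{\ell_n}\quad\text{on }\mathcal N,
\]
and $|(\log\rho)'|\le C/\ell_n$ on $[z_n-\ell_n,z_n+\ell_n]$. The second bound and $\int\rho=1$ give $\rho(z_n)\le C/\ell_n$. The first then gives
\[
\rho(z)\le\frac C{\ell_n}\exp\Big(-\frac{c(z-z_n)^2}{\ell_n^2}\Big),\qquad z\in\mathcal N.
\]
Recall that $\P(\zeta\notin\mathcal N)\le e^{-cn^2}$, $\sg{\zeta-m}\le C/n$ and $|m-z_n|\le1$. It follows that $\sg{m-z_n}\le C\ell_n$, which is the upper bound.

For the lower bound, $\rho\le C/\ell_n$ on $\mathcal N$ implies $\Var\zeta\ge c\ell_n^2$. Since $\Var m=\Var\zeta-\frac1{2n^2}$ and $n\ell_n\to\infty$, we get $\sg{m-\E m}^2\ge\Var m\ge c\ell_n^2$.
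\end{proof}

\end{document}
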